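\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cI}{\mathcal I}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Twist-Three Spin Physics at Small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the leading small-$x$ logarithms of one-loop twist-three evolution, for any
number of colours and flavours. The residue of the kernel has finite rank, and the
$C$-even singlet problem reduces to a $2\times2$ matrix. In this approximation we show
that helicity controls orbital angular momentum at small $x$ for $N_c=3$, that the
$C$-even quark and gluon Sivers moments oscillate in sign when $n_f>N_c$, and that the
Boer--Mulders moment is not suppressed by a power of $x$.
\end{abstract}

\section{The polarized nucleon at small $x$}
\label{intro}

When Forte and Goto surveyed spin physics in 2006~\cite{FG}, the small-$x$ part of the
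nucleon spin was unknown, and orbital angular momentum (OAM) could only be constrained
through models of generalized parton distributions. Single-spin asymmetries, on the
other hand, had just been reduced to universal twist-three correlations. It has since
been understood that the same three-parton operators underlie both
subjects~\cite{HYo,HYa}. Their one-loop evolution is known~\cite{BMP}, but it acts on
functions of two momentum fractions, and to our knowledge its small-$x$ solution has not
been obtained from the complete kernel. Available results rest on a truncated
kernel~\cite{SZ,Zhou} or on dipole evolution at large $N_c$~\cite{KM,Manley,dipoleTMD}.

Here we obtain this solution. Let
\begin{equation}
t=\frac1{\beta_0}\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)},\qquad
\beta_0=\frac{11N_c-2n_f}{3},\qquad \tau=t\ln\frac1x .
\end{equation}
We assume that the input at $Q_0$ is smooth in the momentum fractions, hence flat at
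small $x$, and we compute the highest power of $\ln(1/x)$ at every order in $t$. In the
$C$-even singlet sector these terms are generated by
\begin{equation}
\label{M}
M_\eta=\begin{pmatrix} N_c-\dfrac{1-\eta}{N_c}&\eta\, n_f\\[2mm]
-\eta N_c&(2-3\eta)N_c\end{pmatrix},
\end{equation}
where $\eta=-1$ for OAM and $\eta=+1$ for the Sivers effect. An eigenvalue $\lambda$
produces the behaviour $\exp(2\sqrt{\lambda\tau})$, as in the twist-two case~\cite{BFR}.
The large-$N_c$ limit of $M_-$ is contained in Manley's recent dipole
calculation~\cite{Manley}. Its exact colour dependence, the matrix $M_+$, and the
derivation from the collinear kernel are new.

We begin by locating the singularities of the kernel and deriving Eq.~(\ref{M}). We then
turn to the spin sum rule, and compare the three-parton part of OAM with the part fixed
by helicity. Last, we work out the Sivers and Boer--Mulders moments, for which our
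results differ from those found with truncated kernels.

\section{Twist-three evolution}
\label{evol}

\subsection{Correlators and kernels}

We use the light-ray operators of Braun, Manashov and Pirnay~\cite{BMP}. Let
$S(z_1,z_2,z_3)$ be the matrix element of their $C$-even quark--gluon--quark operator,
summed over flavours, with the gluon at $z_2$. Let $iF(z_1,z_2,z_3)$ be that of their
$f^{abc}$ three-gluon operator. The momentum-space correlators are defined by
\begin{equation}
S=\int\!\mathcal Dx\,\varphi(x)\,e^{-ix\cdot z},\qquad
iF=\int\!\mathcal Dx\,\psi(x)\,e^{-ix\cdot z},
\end{equation}
where $\mathcal Dx=d^3x\,\delta(x_1+x_2+x_3)$. Both $S$ and $F$ depend only on the
differences $z_{ik}=z_i-z_k$. If $P_{ik}$ exchanges $z_i$ and $z_k$, then $P_{23}F=-F$.
Moreover
\begin{equation}
S(-z)=\eta S(z),\qquad F(-z)=-\eta F(z).
\end{equation}
The forward matrix element in a transversely polarized nucleon has $\eta=+1$~\cite{BMP}.
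The matrix element that gives OAM, which is linear in the transverse momentum transfer,
has $\eta=-1$~\cite{HYa}.

Write $\bar\alpha=1-\alpha$, $z_{ik}^\alpha=\bar\alpha z_i+\alpha z_k$ and
$u=1-\alpha-\beta$, and let $j=1$ for a quark and $j=3/2$ for a gluon. We need four
operators:
\begin{align}
\hH_{ik}\Phi&=\int_0^1\frac{d\alpha}{\alpha}\Big[2\Phi
-\bar\alpha^{2j_i-1}\Phi\big|_{z_i\to z_{ik}^\alpha}
-\bar\alpha^{2j_k-1}\Phi\big|_{z_k\to z_{ki}^\alpha}\Big],\nonumber\\
\cI_{ik}[w]\Phi&=\int_{\alpha,\beta,u>0}d\alpha\,d\beta\;w(\alpha,\beta)\,
\Phi\big|_{z_i\to z_{ik}^\alpha,\ z_k\to z_{ki}^\beta},\\
H^dS&=\int_0^1 d\alpha\,\alpha\bar\alpha\,S(z_{13}^\alpha,z_2,z_{13}^\alpha),\qquad
H^eS=\int_0^1 d\alpha\,\bar\alpha\,S(z_1,z_{32}^\alpha,z_2).\nonumber
\end{align}
In terms of these, the one-loop equations of Refs.~\cite{BMP,RRV} are
\begin{align}
\partial_tS&=-(H_{\rm NS}+4n_fH^d)S
-n_fz_{13}\big(\cI_{13}[u]+\cI_{13}[2\alpha\beta](1-P_{13})\big)F,\label{eqS}\\
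\partial_tF&=-\big(N_c(\hH_{12}+\hH_{23}+\hH_{13})-\beta_0\big)F\nonumber\\
&\quad+N_c(1-P_{23})\big(\cI_{13}[4u]+\cI_{13}[6\alpha\beta](1-P_{13})\big)F\nonumber\\
&\quad-N_c(1-P_{23})\frac1{z_{13}}\big(1+2\cI_{13}[1]P_{13}-12H^d\big)S,\label{eqF}
\end{align}
where
\begin{align}
H_{\rm NS}&=N_c\big(\hH_{12}+\hH_{23}-2\cI_{12}[\bar\beta]\big)-3C_F\nonumber\\
&\quad-\frac1{N_c}\big(\hH_{13}-\cI_{13}[1]-H^e+2\cI_{12}[\alpha]P_{12}\big).
\end{align}
To reach this form we have mapped the integrals over $\alpha+\beta>1$ onto
$\alpha+\beta<1$, which produces the permutations. We have also used
$\bar\alpha\bar\beta=u+\alpha\beta$, $\cI_{13}[1]H^d=\frac12H^d$ and $P_{23}F=-F$.
Nonsinglet correlators of either $C$-parity evolve with $H_{\rm NS}$ alone.

\subsection{Singularities in moment space}
\label{sing}

Small $x$ corresponds to large light-cone separations. We therefore introduce
\begin{equation}
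s(z)=\int_0^\infty d\rho\,\rho^{1-\omega}S(\rho z),\qquad
f(z)=\int_0^\infty d\rho\,\rho^{2-\omega}F(\rho z).
\end{equation}
These are homogeneous of degrees $\omega-2$ and $\omega-3$, and they obey the same
equations as $S$ and $F$. The integrals defining them, and those in the kernels, converge
for $1<{\rm Re}\,\omega<2$. The moments of the input are analytic for all
${\rm Re}\,\omega<2$. We have to continue the kernels to $\omega=0$.

The residues will involve only five numbers,
\begin{gather}
A_{13}=\int d\zeta\,s(1,\zeta,0),\qquad A_{12}=\int d\zeta\,s(1,0,\zeta),\qquad
D=s(0,1,0),\nonumber\\
U=\int d\zeta\,f(1,\zeta,0),\qquad V=\int d\zeta\,y\,f(1,\zeta,0),\label{five}
\end{gather}
where $y=1-2\zeta$ and the integrals run over the real line.

Consider first the double integrals. For the pair $(i,k)$, let $\Phi(\zeta)$ denote a
homogeneous function of degree $d$ evaluated at $z_i=1$, $z_k=0$, with the third field at
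$\zeta$. Then $P_{ik}\Phi(\zeta)=\pm\Phi(1-\zeta)$, the sign being the parity of $\Phi$.
Changing variables to $u$ and $\zeta'=(\zeta-\beta)/u$, with Jacobian $u$, we get
\begin{equation}
\label{master}
\cI_{ik}[w]\Phi(\zeta)=\int d\zeta'\,\Phi(\zeta')\int du\,u^{d+1}\,
w(\bar\zeta-u\bar\zeta',\,\zeta-u\zeta').
\end{equation}
Here $u>0$ is restricted by the positivity of both arguments of $w$.

If $\zeta\notin[0,1]$ the range of $u$ stays away from zero, and there is no pole. If
$0<\zeta<1$ the range is $0<u<u_0$, with $u_0=\zeta/\zeta'$ for $\zeta'>\zeta$ and
$u_0=\bar\zeta/\bar\zeta'$ for $\zeta'<\zeta$. All our weights are polynomials, and a
term $w_mu^m$ integrates to $w_mu_0^{d+m+2}/(d+m+2)$. Thus Eq.~(\ref{master}) gives the
continuation explicitly. It has simple poles at $d=-2-m$, with residues
\begin{equation}
\label{resgen}
\theta(0<\zeta<1)\int d\zeta'\,w_m(\zeta,\zeta')\,\Phi(\zeta').
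\end{equation}
At $\omega=0$ we need $m=0$ for $s$ and $m=1$ for $f$. For the weight $\alpha\beta$ one
has $w_0=\zeta\bar\zeta$ and $w_1=-\frac12(1-yy')$, with $y'=1-2\zeta'$.

The operator $H^d$ gives
\begin{equation}
\label{Hd}
H^ds(1,\zeta,0)=D\int_0^1dv\,v\bar v\,[\sgn(\zeta-v)]^{(1-\eta)/2}\,|\zeta-v|^{\omega-2}.
\end{equation}
Its poles follow from $v\bar v=\zeta\bar\zeta+y(v-\zeta)-(v-\zeta)^2$. For $0<\zeta<1$
they are $(1+\eta)D\zeta\bar\zeta/(\omega-1)$ and $-(1-\eta)Dy/\omega$.

In $\hH_{ik}$ and $H^e$, two of the three arguments remain at their original points. The
configuration cannot shrink to a point unless $z$ lies on one of the three lines
$z_i=z_k$. Away from these lines, these operators have no poles.

It remains to make sure that the lines do not generate further poles when the kernel is
iterated. Let $\delta$ be the angular distance from a line. We call a homogeneous
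function admissible if it is smooth off the lines and $O(\delta^{-\epsilon})$ near them,
each derivative costing one power of $\delta$. For $s$ we also require that it differ
from its value on $z_1=z_3$ by $O(\delta^{1-\epsilon})$. Here $\epsilon>0$ can be taken
arbitrarily small, provided ${\rm Re}\,\omega$ exceeds a correspondingly small negative
number. The input is admissible. On admissible functions the integrals (\ref{five})
converge near $\omega=0$, and the $\zeta'$ integrand in Eq.~(\ref{master}) falls off as
$|\zeta'|^{-2+\epsilon}$.

Admissibility is preserved, for the following three reasons.
\begin{itemize}
\item Near a line, the region in which the configuration shrinks contributes at worst
$\int_\delta^1dv\,v^{\omega-1}=(1-\delta^\omega)/\omega$. This is a logarithm of
$\delta$, and it has no pole. The endpoint $\alpha\to0$ in $\hH_{ik}$ also costs at most
a logarithm.
\item In Eq.~(\ref{eqS}), the terms that can shrink a configuration near $z_1=z_3$ carry
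one extra power. It is supplied by the gluon weight $\bar\alpha^2$ in $\hH_{12}$ and
$\hH_{23}$, and by $w_0=\bar\zeta$ in both operators $\cI_{12}$. The source from $F$ has
an explicit factor $z_{13}$. The remaining terms either keep $z_{13}$ small or integrate
across the singular lines. The additional condition on $s$ therefore persists.
\item The bracket multiplying $1/z_{13}$ in Eq.~(\ref{eqF}) vanishes at $z_{13}=0$, since
$1+2\cdot\frac12-12\cdot\frac16=0$. By the condition on $s$, this source is
$O(\delta^{-\epsilon})$.
\end{itemize}
Hence each application of the kernel adds at most one simple pole at $\omega=0$ and one
at $\omega=1$, and no other singularity with $0\le{\rm Re}\,\omega<2$.

The pole at $\omega=1$ comes from Eq.~(\ref{Hd}) and from the $m=0$ term of
$\cI_{13}[\alpha\beta](1-P_{13})f$, which has residue $(1+\eta)U\zeta\bar\zeta$. In both
Eq.~(\ref{eqS}) and Eq.~(\ref{eqF}) the two contributions combine into a multiple of
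\begin{equation}
\label{B}
(1+\eta)\,(2D+U)\big|_{\omega=1}.
\end{equation}
This vanishes identically for $\eta=-1$. For $\eta=+1$ it vanishes by the Burkardt sum
rule, as we shall see in Sect.~\ref{sivers}.

\subsection{The leading logarithms}
\label{ll}

Let $e_2$ and $e_3$ be the functions of degree $-2$ and parity $\eta$ with
\begin{equation}
e_2(1,\zeta,0)=\theta(0<\zeta<1),\qquad e_3(1,0,\zeta)=\bar\zeta\,\theta(0<\zeta<1),
\end{equation}
and let $g=e_2/z_{13}$. When $y$ multiplies $e_2$ or $g$ it stands for
$1-2z_{23}/z_{13}$. By Eqs.~(\ref{resgen}) and (\ref{Hd}), the residues at $\omega=0$ are
\begin{gather}
\cI_{12}[\bar\beta]s\to A_{12}e_3,\qquad
\cI_{12}[\alpha]P_{12}s\to\eta A_{12}e_3,\nonumber\\
\cI_{13}[1]s\to A_{13}e_2,\qquad \cI_{13}[1]P_{13}s\to\eta A_{13}e_2,\nonumber\\
H^ds\to-(1-\eta)Dy\,e_2,\qquad \cI_{13}[u]f\to Ug,\\
\cI_{13}[2\alpha\beta](1-P_{13})f\to\big[(1-\eta)Vy-(1+\eta)U\big]g.\nonumber
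\end{gather}
The right-hand sides of Eqs.~(\ref{eqS}) and (\ref{eqF}) therefore have the residues
\begin{align}
r_S&=2\Big(N_c+\frac\eta{N_c}\Big)A_{12}\,e_3
+\Big[\eta n_fU-\frac{A_{13}}{N_c}-(1-\eta)n_fWy\Big]e_2,\nonumber\\
r_F&=N_c(1-P_{23})\big[(1-3\eta)U-2\eta A_{13}+3(1-\eta)Wy\big]g,\label{res}
\end{align}
where $W=V-4D$.

To iterate, we need the five numbers (\ref{five}) on these functions. A point
$(1,\zeta,0)$ with $\zeta<0$ is a rescaled translate of $(1,0,\xi)$, where
$\xi=-\zeta/(1-\zeta)\in(0,1)$. For degree $-2$ the product $s\,|d\zeta|$ is unchanged by
this change of variable, and the same holds with the labels 2 and 3 exchanged. Hence
$A_{12}=A_{13}$ on $r_S$. The function $e_3$ contributes $\frac12$ to them, and
$p(\zeta)e_2$ contributes $\int_0^1p$. Also $D=0$, because $e_2$ and $e_3$ vanish at
$z_1=z_3$.

For degree $-3$ the change of variable leaves a factor $1-\xi$, while
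$y=(1+\xi)/(1-\xi)$. On $f=(1-P_{23})\,p(\zeta)g$ we thus have
\begin{align}
U&=\int_0^1d\xi\,p\,\big[1-(1-\xi)\big]=\int_0^1d\xi\,\xi\,p,\nonumber\\
V&=\int_0^1d\xi\,p\,\big[(1-2\xi)-(1+\xi)\big]=-3U.\label{UV}
\end{align}
Since $\int_0^1\xi\,d\xi=\frac12$ and $\int_0^1\xi(1-2\xi)\,d\xi=-\frac16$, one
application of the residue gives
\begin{align}
A^{(1)}&=\Big(N_c+\frac\eta{N_c}\Big)A_{12}-\frac{A_{13}}{N_c}+\eta n_fU,\nonumber\\
U^{(1)}&=\frac{N_c}2\big[(1-3\eta)U-2\eta A_{13}-(1-\eta)W\big].\label{first}
\end{align}
In every later step $A_{12}=A_{13}=A$ and $W=-3U$, and Eq.~(\ref{first}) becomes
multiplication of $(A,U)$ by the matrix (\ref{M}).

By induction, for every $n\ge1$ the coefficient of $t^n/n!$ in $(s,f)$ has a pole of
order at most $n$ at $\omega=0$. The coefficient of $\omega^{-n}$ is a function of the
form (\ref{res}), with
\begin{equation}
\label{main}
\begin{pmatrix}A^{(n)}\\U^{(n)}\end{pmatrix}
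=M_\eta^{\,n-1}\begin{pmatrix}A^{(1)}\\U^{(1)}\end{pmatrix}.
\end{equation}
Here Eq.~(\ref{first}) is evaluated on the input at $\omega=0$. In the nonsinglet case
the gluon terms are absent, and $M_\eta$ is replaced by its upper left entry.

\section{The nucleon spin sum rule}
\label{oam}

\subsection{The state of the art}

The Jaffe--Manohar sum rule~\cite{JM} contains quark and gluon OAM distributions
$L_{q,g}(x)$. Each is the sum of a Wandzura--Wilczek (WW) term and a three-parton
term~\cite{HYo,HYa}. For the moments $L(\omega)=\int_0^1dx\,x^{\omega-1}L(x)$,
\begin{align}
L_q(\omega)&=\frac{(\Sigma+E_q)(\omega+1)-\Delta\Sigma(\omega)}{1+\omega}+L_{3q}(\omega),
\nonumber\\
L_g(\omega)&=\frac{(G+E_g)(\omega+1)-2\Delta G(\omega)}{1+\omega}+L_{3g}(\omega),
\label{WW}
\end{align}
where $E_{q,g}$ are the helicity-flip generalized distributions.

If $L_{3q}$ and $L_{3g}$ are dropped, OAM overcompensates helicity at small
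$x$~\cite{HYang,BHY}. Hatta and Yao evolved the three-parton terms numerically and found
that they too become singular~\cite{HYa}. Manley has now shown that they are suppressed,
to all orders in the double-logarithmic approximation, when $N_c$ and $n_f$ are
large~\cite{Manley}. He leaves open the finite-$N_c$ case and the small-$x$ behaviour of
the difference between the Ji and Jaffe--Manohar definitions. We address both at the
level of the one-loop kernel.

\subsection{Orbital angular momentum at finite $N_c$}

We set $\eta=-1$ and drop a common factor $-i$, so that
$S=\int\mathcal Dx\,\varphi\sin(x\cdot z)$ and $F=\int\mathcal Dx\,\psi\cos(x\cdot z)$.
Let $k(x)=|x|^{\omega-1}/x$. After symmetrization under $x\to-x$, the moments given in
Eqs.~(36) and (37) of Ref.~\cite{HYa} read
\begin{align}
(1+\omega)L_{3q}&=\int\!\mathcal Dx\,\frac{\varphi}{x_2}
\Big[|x_3|^{\omega-1}+\omega\int_0^1\!dv\,|x_3+vx_2|^{\omega-1}\Big],\\
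(1+\omega)L_{3g}&=-2\int\!\mathcal Dx\,\varphi\,k(x_2)\nonumber\\
&\quad+\int\!\mathcal Dx\,\frac{\psi}{x_2}
\Big[2k(x_3)+(\omega-1)\int_0^1\!dv\,k(x_3+vx_2)\Big],
\end{align}
with principal values understood. We convert them to position space with
\begin{gather}
\int dz_2\,\sgn(z_2-v\rho)\,e^{i(x_3\rho+x_2z_2)}=\frac{2i}{x_2}\,e^{i(x_3+vx_2)\rho},
\nonumber\\
\int_0^\infty d\rho\,\rho^{-\omega}\cos x\rho
=\Gamma(1-\omega)\sin\tfrac{\pi\omega}2\,|x|^{\omega-1},\label{FT}\\
\int_0^\infty d\rho\,\rho^{1-\omega}\sin x\rho
=\Gamma(2-\omega)\sin\tfrac{\pi\omega}2\,k(x).\nonumber
\end{gather}
Using also $s(0,\zeta,1)=-s(1,\bar\zeta,0)$ and $f(0,\zeta,1)=f(1,\bar\zeta,0)$, we find
for $0<{\rm Re}\,\omega<1$
\begin{align}
L_{3q}&=-\frac{\int d\zeta\,s(1,\zeta,0)\,[\sgn\bar\zeta+\omega\chi(\zeta)]}
{2(1+\omega)\Gamma(1-\omega)\sin\frac{\pi\omega}2},\nonumber\\
L_{3g}&=-\frac{2D+\int d\zeta\,f(1,\zeta,0)\,[\sgn\bar\zeta+\frac{\omega-1}2\chi(\zeta)]}
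{(1+\omega)\Gamma(2-\omega)\sin\frac{\pi\omega}2},\label{Lpos}
\end{align}
where $\chi(\zeta)=\int_0^1dv\,\sgn(v-\zeta)$.

The numerators are finite on admissible functions. The residues (\ref{res}) are supported
at $\zeta<1$. On them $D=0$, and the calculation of Eq.~(\ref{UV}) gives
$\int f\chi=-U$. The leading poles are therefore
\begin{equation}
(L_{3q},L_{3g})\simeq-\frac1{\pi\omega}\,(A,3U).
\end{equation}
A pole $\omega^{-n-1}$ corresponds to $\ln^n(1/x)/n!$, so the leading logarithms sum to
\begin{equation}
\label{Lres}
\begin{pmatrix}L_{3q}\\L_{3g}\end{pmatrix}
=-\frac1\pi\sum_{n\ge1}\frac{\tau^n}{(n!)^2}M_L^{\,n-1}
\begin{pmatrix}A^{(1)}\\3U^{(1)}\end{pmatrix},\quad
M_L=\begin{pmatrix}N_c-\frac2{N_c}&-\frac{n_f}3\\[1mm]3N_c&5N_c\end{pmatrix},
\end{equation}
apart from the input itself.

This can be tested against the dipole calculation, whose one-loop limit is the matrix
$C_{mm}$ in Eq.~(19c) of Ref.~\cite{Manley}. That matrix has rank three, and one of its
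eigenvalues is the unpolarized value $4N_c$ in our units. On the complementary invariant
subspace of its range, written in terms of the OAM distributions by Eq.~(10) of the same
paper, it equals $M_L$ with the term $2/N_c$ removed. All four entries agree.

The WW terms are governed by the familiar twist-two residues. These are $4N_c$ for
$\Sigma+E_q$ and $G+E_g$, and
\begin{equation}
M_h=\begin{pmatrix}2C_F&-2n_f\\4C_F&8N_c\end{pmatrix}
\end{equation}
for helicity. For $N_c=3$ the largest eigenvalues of $M_L$ and $M_h$ are
\begin{equation}
\lambda_L=\frac{26+\sqrt{361-27n_f}}3,\qquad
\lambda_h=\frac{40+\sqrt{1024-96n_f}}3 .
\end{equation}
For $3\le n_f\le6$ we have $12<\lambda_L<15$ and $\lambda_h>20$. Suppose that the helicity
input has a component along the leading eigenvector of $M_h$. Then, as $\tau\to\infty$,
the leading-logarithmic distributions satisfy
\begin{equation}
\label{ratio}
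\frac{L_q(x)}{\Delta\Sigma(x)}+1,\quad \frac{L_g(x)}{\Delta G(x)}+2
=O\Big(e^{-2(\sqrt{\lambda_h}-\sqrt{\lambda_L})\sqrt\tau}\Big).
\end{equation}
In this limit OAM is fixed by polarized parton distributions alone, with the
three-parton terms included and no expansion in $1/N_c$. Since $\lambda_L>4N_c$, these
terms generically outgrow the unpolarized ones in Eq.~(\ref{WW}).

Finite $N_c$ is decisive in the isovector channel. There the three-parton residue is
$N_c-2/N_c$ and the helicity residue is $2C_F=N_c-1/N_c$. The two coincide at large
$N_c$, so the one-loop exponents in that limit cannot tell which term dominates. The
exact values, $7/3$ and $8/3$, show that the WW term does.

Finally, the difference between the Ji and Jaffe--Manohar quark OAM is the first moment
of the term proportional to $D$ in Eq.~(\ref{Lpos})~\cite{HYa}. It is finite at every
order in $t$, because there is no pole with ${\rm Re}\,\omega>0$. Since $D$ vanishes on
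the residues, its distribution in $x$ has no leading logarithms.

\section{Transverse spin asymmetries}
\label{transv}

\subsection{The Sivers moments}
\label{sivers}

The first transverse moments of the Sivers functions are given by twist-three correlators
at zero gluon momentum~\cite{BMPij}. Their $C$-odd singlet part grows as
$1/x$~\cite{SZ,BEMZ}. In the $C$-even part this leading behaviour
cancels~\cite{SZ,BEMZ,twoloop}, and our aim is to find what remains.

We set $\eta=+1$ and define
\begin{equation}
T_q(x)=\varphi(-x,0,x),\qquad T_g(x)=\frac{\psi(-x,0,x)}{x}.
\end{equation}
Here $T_q$ is the Qiu--Sterman function summed over quarks and antiquarks, and $T_g$ is
its $f$-type gluon counterpart. Integrating over $z_2$ sets $x_2=0$, and Eq.~(\ref{FT})
gives
\begin{equation}
\label{AU}
(A_{13},U)=4\pi\sin\tfrac{\pi\omega}2\,
\big(\Gamma(1-\omega)T_q(\omega),\ \Gamma(2-\omega)T_g(\omega)\big).
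\end{equation}
At $\omega=1$ we also have $D=2\pi\int_0^1dx\,T_q$, so that
\begin{equation}
(2D+U)\big|_{\omega=1}=4\pi\int_0^1dx\,(T_q+T_g).
\end{equation}
This is the quantity that vanishes by the Burkardt sum rule~\cite{Burkardt}. One-loop
evolution preserves the sum rule~\cite{ZhouB,PV}. If it holds for the input, as we
assume, the pole (\ref{B}) is absent at every order. The connection between this pole and
the sum rule was noted in Ref.~\cite{twoloop}.

For any even function of degree $-2$ one has $A_{12}=A_{13}$, so the first step
(\ref{first}) is also given by $M_+$. Equations (\ref{main}) and (\ref{AU}) then yield
\begin{equation}
\label{Tres}
T(x,t)=\sum_{n\ge0}\frac{(\tau M_+)^n}{(n!)^2}\,T_0,\qquad
M_+=\begin{pmatrix}N_c&n_f\\-N_c&-N_c\end{pmatrix},
\end{equation}
where $T=(T_q,T_g)$ and $T_0$ is the value of the input at $x=0$.

The matrix is traceless, and $M_+^2=N_c(N_c-n_f)$ times the identity. For $n_f>N_c$ put
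$\nu=\sqrt{N_c(n_f-N_c)}$. The series is then a combination of Kelvin functions:
\begin{equation}
\label{kelvin}
T(x,t)=\Big[{\rm ber}\big(2\sqrt{\nu\tau}\big)
+\frac{M_+}{\nu}\,{\rm bei}\big(2\sqrt{\nu\tau}\big)\Big]T_0 .
\end{equation}
If $T_0\neq0$, both moments change sign indefinitely as $\tau$ grows, with successive
zeros separated asymptotically by $\pi$ in the variable $\sqrt{2\nu\tau}$. Their envelope
grows as $\exp\sqrt{2\nu\tau}$, up to a power of $\tau$. For $n_f=N_c$ the series stops at
$(1+\tau M_+)T_0$. The asymptotic behaviour is then set by subleading logarithms, which
we have not computed.

Sch\"afer and Zhou already suggested that the gluon moment might change sign~\cite{SZ}.
They omitted quark mixing and found the gluon residue $-2N_c$, whereas we find $-N_c$.
Their own equations account for the difference. Their correlator $N(x_1,x_2)$ is symmetric
and odd, so a smooth input behaves as $c\,(x_1+x_2)$ near the origin. Insert this into
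their Eqs.~(8) and (10) and expand in $z=x/\xi$. The integrand becomes
\begin{equation}
N_c\,c\,\xi\Big[(1-2z)+\tfrac12(-2+3z)\Big]=-\tfrac12N_c\,c\,x
\end{equation}
in units of $\alpha_s/2\pi$, which is our residue $-N_c$. The value $-2N_c$ results from
setting $x=0$ in the arguments of the hard-pole terms. This discards contributions of the
same order as those kept.

In the nonsinglet sector, the sum of quark and antiquark has $\eta=+1$ and residue $N_c$.
Their difference has $\eta=-1$ and residue $N_c-2/N_c$. The first value can be checked in
momentum space. At small $x/\xi$, Eq.~(43) of Ref.~\cite{BMP} for the Qiu--Sterman
function $\mathcal T$ reduces to
\begin{equation}
\label{check}
\partial_t\mathcal T(x,x)\simeq\int_x^1\frac{d\xi}\xi
\Big[-\frac{\mathcal T(\xi,\xi)}{N_c}+N_c\,\mathcal U(0,\xi)
+\frac{\mathcal U(0,-\xi)}{N_c}\Big].
\end{equation}
Here $\mathcal U=\mathcal T-\mathcal T_\Delta$, and the axial correlator
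$\mathcal T_\Delta$ vanishes at the origin. For a flat input the three terms add up to
$N_c\,\mathcal T(0,0)\ln(1/x)$.

Zhou's recent resummation of $\alpha_s\ln^2x$ in this channel~\cite{Zhou} starts from the
first term of Eq.~(\ref{check}) alone. The other two terms enter at the same order in
$\tau$, and they turn the one-loop residue from $-1/N_c$ into $N_c$.

\subsection{The Boer--Mulders moment}

The chiral-odd correlator $E$ does not mix with gluons. Its kernel is~\cite{RRV}
\begin{gather}
H_{\rm CO}=N_c(\hH_{12}+\hH_{23})-\frac{\hH_{13}}{N_c}-3C_F-X-P_{13}XP_{13},\nonumber\\
X=2N_c\,\cI_{12}[\bar\beta]+\frac2{N_c}\,\cI_{12}[\alpha]P_{12}.
\end{gather}
The analysis of Sect.~\ref{sing} applies, and no special condition at $z_1=z_3$ is needed.

Since $E(x_1,x_2,x_3)=E(-x_3,-x_2,-x_1)$, the even part of $E$ is symmetric under
$P_{13}$. On this part, the residue of $-H_{\rm CO}$ is
\begin{equation}
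2\Big(N_c+\frac1{N_c}\Big)A_{12}\,(1+P_{13})e_3 .
\end{equation}
Each of $e_3$ and $P_{13}e_3$ contributes $\frac12$ to $A_{12}=A_{13}$, so the eigenvalue
is $2(N_c+1/N_c)$. The Boer--Mulders moment is proportional to $E(-x,0,x)$. Its part even
in $x$ therefore has the leading logarithms
\begin{equation}
E_+(x,t)=E_+(0,0)\,I_0\Big(2\sqrt{2(N_c+1/N_c)\,\tau}\Big).
\end{equation}
The soft-pole part of the kernel, which is the part resummed in Ref.~\cite{Zhou}, is
suppressed by one power of $x$. The complete kernel is not, and the moment grows.

Table~\ref{tab} collects the residues.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
distribution & leading eigenvalue & $N_c=3$, $n_f=4$\\
\hline
helicity, singlet (known) & $\lambda_h$ & $21.8$\\
three-parton OAM, singlet & $\lambda_L$ & $14.0$\\
helicity, nonsinglet (known) & $N_c-1/N_c$ & $8/3$\\
three-parton OAM, nonsinglet & $N_c-2/N_c$ & $7/3$\\
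\hline
Sivers, $C$-even singlet & $\pm\sqrt{N_c(N_c-n_f)}$ & $\pm i\sqrt3$\\
Sivers, $C$-even nonsinglet & $N_c$ & $3$\\
Sivers, $C$-odd nonsinglet & $N_c-2/N_c$ & $7/3$\\
Boer--Mulders, even part & $2(N_c+1/N_c)$ & $20/3$\\
\hline
\end{tabular}
\caption{Small-$x$ residues of one-loop evolution, in units of $\alpha_s/4\pi$.}
\label{tab}
\end{table}

\section{Outlook}

These results are exact in $N_c$ and $n_f$, but they concern the leading logarithms of the
one-loop kernel with a flat input. They do not resum the terms $\alpha_s\ln^2x$ of higher
loops, which are known for three-parton OAM only at large $N_c$~\cite{Manley}. Any such
resummation at finite $N_c$, for OAM or for single-spin asymmetries, must reduce to
Table~\ref{tab} at one loop. We have also not settled whether the integrated difference
between the Ji and Jaffe--Manohar OAM vanishes as $Q\to\infty$, as the numerical study of
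Ref.~\cite{HYa} suggests. That question requires the spectrum of the kernel at
$\omega=1$. In the meantime, Eqs.~(\ref{Lres}) and (\ref{Tres}) can guide the small-$x$
extrapolation of global twist-three fits~\cite{PV} towards the range of the
Electron--Ion Collider.

\begin{thebibliography}{99}
\bibitem{FG} S.~Forte and Y.~Goto, hep-ph/0609127.
\bibitem{HYo} Y.~Hatta and S.~Yoshida, JHEP 10 (2012) 080.
\bibitem{HYa} Y.~Hatta and X.~Yao, Phys.\ Lett.\ B798 (2019) 134941, arXiv:1906.07744.
\bibitem{BMP} V.~M.~Braun, A.~N.~Manashov and B.~Pirnay, Phys.\ Rev.\ D80 (2009) 114002;
erratum D86 (2012) 119902; arXiv:0909.3410.
\bibitem{SZ} A.~Sch\"afer and J.~Zhou, arXiv:1308.4961.
\bibitem{Zhou} J.~Zhou, arXiv:2611.16298.
\bibitem{KM} Y.~V.~Kovchegov and B.~Manley, JHEP 02 (2024) 060; G.~Z.~Becker,
Y.~V.~Kovchegov, M.~Li, B.~Manley and A.~Tarasov, arXiv:2608.25120.
\bibitem{Manley} B.~Manley, arXiv:2612.29623.
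\bibitem{dipoleTMD} Y.~V.~Kovchegov and M.~G.~Santiago, JHEP 11 (2022) 098; D.~Adamiak,
M.~G.~Santiago and Y.~Tawabutr, arXiv:2412.14154.
\bibitem{BFR} R.~D.~Ball, S.~Forte and G.~Ridolfi, Nucl.\ Phys.\ B444 (1995) 287.
\bibitem{RRV} S.~Rodini, L.~Rossi and A.~Vladimirov, arXiv:2405.01162.
\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Nucl.\ Phys.\ B337 (1990) 509.
\bibitem{HYang} Y.~Hatta and D.-J.~Yang, Phys.\ Lett.\ B781 (2018) 213.
\bibitem{BHY} R.~Boussarie, Y.~Hatta and F.~Yuan, Phys.\ Lett.\ B797 (2019) 134817.
\bibitem{BMPij} D.~Boer, P.~J.~Mulders and F.~Pijlman, Nucl.\ Phys.\ B667 (2003) 201.
\bibitem{BEMZ} D.~Boer, M.~G.~Echevarria, P.~Mulders and J.~Zhou, Phys.\ Rev.\ Lett.\ 116
(2016) 122001.
\bibitem{twoloop} \emph{Quark Sivers Function and Qiu-Sterman Evolution at Two Loops},
arXiv:2612.37784.
\bibitem{Burkardt} M.~Burkardt, Phys.\ Rev.\ D69 (2004) 091501.
\bibitem{ZhouB} J.~Zhou, arXiv:1507.02819.
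\bibitem{PV} G.~Portela and A.~Vladimirov, arXiv:2607.01866.
\end{thebibliography}

\end{document}
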